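\documentclass[final,reqno]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ts}{\tilde t}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Convergence analysis of a domain truncation method for quasilinear wave equations in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A domain truncation method is constructed for quasilinear wave equations in $\R^3$ driven by a localized Gevrey source of small amplitude $\delta$. No null condition is imposed, and the source need not decay in time. The truncated problem is a Galerkin approximation of a symmetric positive system, posed in a ball in exponentially stretched coordinates. We first show that it is stable, with a constant that grows like a power of $\log T$, where $T$ is the final time. We then prove that it converges at a root-exponential rate for $T\le\exp(c\delta^{-1/M})$, with $M$ fixed. A pointwise error $\varepsilon$ is reached with a number of unknowns that is polynomial in $\log(T/\varepsilon)$. Cost bounds of this type seem to have been available only when the equation is linear in the exterior. The proof rests on a Morawetz multiplier built into the scheme and on long-time Gevrey estimates for the exact solution in the stretched coordinates.
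\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{}{Domain truncation for quasilinear wave equations}

\section{Introduction}

This paper concerns quasilinear wave equations in the whole of $\R^3$, driven by a source that acts in the unit ball during a long time $T$. A typical example is the radiation of sound in the potential flow of a polytropic gas. Our aim is to replace the unbounded problem by a bounded one that can be proved to converge and whose size depends only weakly on $T$ and on the tolerance $\varepsilon$.

For linear waves this task is well understood. Besides the classical absorbing boundary conditions \cite{EM77,BT80}, one has compressed exact kernels \cite{AGH00} and complete radiation conditions \cite{HW09}, whose size is polylogarithmic in $T$ and $1/\varepsilon$. The perfectly matched layer (PML) of B\'erenger \cite{Ber94} converges exponentially in the time domain; see \cite{Chen09} for acoustic waves and \cite{WYZ20} for Maxwell's equations. The analysis of all these methods uses a representation of the exterior solution by separation of variables or by a Green's function.

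Much less is known when the equation is nonlinear in the exterior. Outgoing waves then change their own speed and send waves back, and no representation formula exists. Absorbing conditions of low order were derived in \cite{Sze06} for semilinear waves in one dimension and in \cite{KS14,MNW19} for the Westervelt equation. PMLs for nonlinear Klein--Gordon equations were studied numerically in \cite{AZ21}, and the devices used for compressible flow are surveyed in \cite{Col04}. Exponential convergence of a PML was proved in \cite{JLWZ22} for a nonlinear Helmholtz equation, but there the nonlinearity is confined to a bounded set.

Another approach is to stretch the radius and to bend the time slices towards the light cones. Calabrese, Gundlach and Hilditch \cite{CGH06} studied a family of such coordinates and tested it on linear spherical waves. Hyperboloidal layers were introduced by Zengino\u{g}lu \cite{Zen11}, and hyperboloidal methods give very accurate computations for semilinear equations \cite{Rin25,ZBN26}. Well-posedness of a compactified characteristic problem for quasilinear waves was shown in \cite{KW11}. These works do not bound the cost of a given accuracy in terms of $T$. Hagstrom \cite{Hag26} has recently pointed out the lack of methods for nonlinear problems ``which can be proved to converge at reasonable cost'', and has proposed to seek them among mapping methods for quasilinear waves of small amplitude.

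We solve this problem in three dimensions for polynomial nonlinearities in the derivatives of the solution. The source has amplitude $\delta$ in a Gevrey class and may, for instance, oscillate periodically after it is switched on. If $\delta(\log T)^M$ is small, our method reproduces the solution and its gradient up to time $T$, with pointwise error $\varepsilon$, by a system of $O(\log^C(T/\varepsilon))$ ordinary differential equations (Theorem \ref{main}). The smallness condition does not involve $\varepsilon$. Nothing is assumed about the exact solution, whose existence is part of the result. Some restriction on $T$ is necessary, since small solutions can cease to be smooth at times of order $\exp(C/\delta)$ \cite{John85,Hor97}.

Several ingredients come from earlier work. Our coordinates have the asymptotics of the case $n=1$ of \cite{CGH06}. The use of a real stretching together with an exponential weight of rate $1/T$ to make the outer boundary harmless is taken from \cite{WYZ20}. The first order reduction is of Friedrichs type \cite{Fri54,Fri58}. It contains a Morawetz multiplier \cite{Mor68}, with logarithmic losses as in \cite{KSS04,MS06}; such multipliers were built into linear Galerkin methods in \cite{MS14,BM23}. The main new step is the regularity theory in the layer. The source does not decay, so the vector field method \cite{Kla85} cannot be applied directly, and the smallness condition must be independent of the number of derivatives. We use an energy inequality whose coercivity grows linearly with the order of differentiation. It is related to the favourable commutation with $r(\pa_t+\pa_r)$ in \cite{Sch13,Mos16}. We combine it with a maximum norm estimate that follows from scale invariance.

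Section \ref{sec2} contains notation and elementary inequalities, and Section \ref{sec3} states the problem. The truncated problem is derived and shown to be stable in Section \ref{sec4}. Regularity in the layer is proved in Section \ref{sec5} and convergence in Section \ref{sec6}. Section \ref{sec7} contains concluding remarks.

\section{Weighted derivatives and Gevrey sequences}\label{sec2}

Throughout, $T\ge e^2$, $\ell=\log T$ and $\lambda=1/\ell\le1/2$, and $\nu\ge3$ is a fixed integer. The positive constants $C$ and $c$ depend only on $\nu$ and on the nonlinearity. Greek indices run from $0$ to $3$, Latin component indices from $1$ to $3$, and repeated ones are summed. We write $\pa_0=\pa_t$, $\pa=(\pa_0,\dots,\pa_3)$, $\Box=\pa_t^2-\Delta=\eta^{\alpha\beta}\pa_\alpha\pa_\beta$ and $r=|x|$.

\subsection{Weighted derivatives}

Let
\[
m=(1+r^2)^{1/2},\qquad m_j=\pa_jm=x_j/m,\qquad \tau=t-m .
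\]
The coordinate derivatives in $(\tau,x)$ are $D_0=\pa_t$ and $D_j=\pa_j+m_j\pa_t$. They commute, they are divergence free, and $|Dv|$ is comparable to $|\pa v|$. We have
\begin{gather}
\Box=m^{-2}D_0^2+2m_jD_jD_0+(\Delta m)D_0-D_jD_j,\label{box}\\
Z:=\pa_t+m_j\pa_j=m^{-2}D_0+m_jD_j.\label{Z}
\end{gather}
For a word $w\in\{0,1,2,3\}^k$, let $D_w=D_{w_1}\cdots D_{w_k}$ and let $[w]$ be the number of its nonzero letters. Define the pointwise seminorms
\[
|v|_k=\Big(\sum_{w\in\{0,1,2,3\}^k}\rho_w^2|D_wv|^2\Big)^{1/2},\qquad \rho_w=m^{[w]-\lambda k}.
\]
They satisfy
\begin{equation}\label{leib}
|D_0v|_k^2+m^2\sum_j|D_jv|_k^2=m^{2\lambda}|v|_{k+1}^2,\qquad
|vz|_k\le\sum_{i=0}^k\binom ki|v|_i|z|_{k-i}.
\end{equation}
Note that $m^\lambda\le C$ where $m\le4T$. By Cauchy's estimates on polydiscs of radius $cm$, the seminorms of order $k$ of $m_j$, $\pa_im_j$ and $m^{-2}$ are bounded by $C^{k+1}k!\,m^{-\lambda k}$ times $1$, $m^{-1}$ and $m^{-2}$, respectively.

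Let $\mathcal B_x$ be the ball with centre $x$ and radius $m(x)/4$. On the concentric ball of radius $m(x)/(4k+4)$, each $\rho_w$ varies by a bounded factor. Sobolev's inequality on this smaller ball gives
\begin{equation}\label{sob}
m|v|_k(\tau,x)\le C(k+1)^{3/2}m^{2\lambda}\sum_{i=0}^2\big\|m^{-1/2}|v|_{k+i}(\tau,\cdot)\big\|_{L^2(\mathcal B_x)}.
\end{equation}

\subsection{Gevrey sequences}

For $R\ge1$ put $\mu_k=R^k(k!)^\nu$.

\begin{lemma}\label{seq}
For all $k\ge0$,
\begin{gather}
\sum_{0\le i\le k/2}2^i\binom ki\mu_i\mu_{k-i}\le C\mu_k,\label{s1}\\
\sum_{1\le i\le(k+1)/2}2^i\binom{k+1}i\mu_i\mu_{k+1-i}\le CR(k+1)\mu_k.\label{s2}
\end{gather}
If $C_0\ge1$ and $R\ge2C_0^3e^\nu$, then
\begin{equation}\label{s3}
\sum_{i=1}^k(C_0k)^{i+2}\mu_{k-i}\le2C_0^3e^\nu R^{-1}\mu_k.
\end{equation}
\end{lemma}

\begin{proof}
We have $\binom ki\mu_i\mu_{k-i}=\binom ki^{1-\nu}\mu_k$, and $\binom ki\ge2^i$ for $i\le k/2$. This gives \eqref{s1}. For \eqref{s2}, use $\binom{k+1}i=\frac{k+1}i\binom k{i-1}\ge\frac{k+1}i2^{i-1}$ and $\mu_{k+1}=R(k+1)^\nu\mu_k$. Finally $k!/(k-i)!\ge(k/e)^i$, so the $i$th term in \eqref{s3} is at most $(C_0^3e^\nu/R)^i\mu_k$.
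\end{proof}

We also use the following consequence of Fa\`a di Bruno's formula (see \cite{Rod93}). Suppose that at some point the derivatives of $v$ of each order $k$ are bounded by $AR^k(k!)^{\nu'}$, with $R,\nu'\ge1$. Compose $v$ with a map whose derivatives of order $k\ge1$ at the corresponding point are bounded by $C^kk!$. Then the composition obeys the same bounds with $CR$ in place of $R$.

We fix a cutoff $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,2]$, $\chi=0$ on $[3,\infty)$ and $|\chi^{(k)}|\le C^{k+1}(k!)^2$.

\section{The wave propagation problem}\label{sec3}

Let $b^{\alpha\beta}=b^{\beta\alpha}$ and $F$ be real polynomials on $\R^4$ with $b^{\alpha\beta}(0)=0$, $F(0)=0$ and $F'(0)=0$. The problem to be solved is
\begin{equation}\label{prob}
\begin{cases}
\Box u=b^{\alpha\beta}(\pa u)\pa_\alpha\pa_\beta u+F(\pa u)+f&\text{for }t\le T,\ x\in\R^3,\\
u=0&\text{for }t\le0.
\end{cases}
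\end{equation}
This class contains the potential equation of a polytropic gas, the inviscid Kuznetsov and Westervelt equations in potential form, and the timelike minimal surface equation. We assume that $f\in C^\infty(\R^{1+3})$ is supported in $\{t\ge0,\ r\le1\}$ and that
\begin{equation}\label{ass}
|\pa_{\alpha_1}\cdots\pa_{\alpha_k}f|\le\delta\,(k!)^\nu\quad(k\ge0),\qquad\delta\,\ell^M\le c_0 .
\end{equation}
The constants $M$ and $c_0$ are chosen below, depending only on $\nu$, $b$ and $F$. Any bound $\delta A^k(k!)^{\nu'}$ can be brought to this form by enlarging $\nu'$ and multiplying $\delta$ by a constant.

Put $\zeta=\chi(\tau/T)\chi(m/T)$ and consider the localized problem
\begin{equation}\label{loc}
\Box u=\zeta\big[b^{\alpha\beta}(\pa u)\pa_\alpha\pa_\beta u+F(\pa u)+f\big]\ \text{ in }\R^{1+3},\qquad u=0\ \text{ for }t\le0 .
\end{equation}
We use the standard local theory of such equations \cite[Chapter 6]{Hor97}: uniqueness, finite speed of propagation, persistence of regularity, and stability of smooth solutions on compact time intervals under small changes of the source. A smooth solution of \eqref{loc} vanishes for $t\le r-1$. Hence $\Box u$ is supported in the compact set
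\[
\cQ=\{-2\le\tau\le3T,\ m\le3T\}.
\]
Since $\zeta=1$ on the cone $\{0\le t\le T,\ r\le t+1\}$, the solution of \eqref{loc} is also the solution of \eqref{prob}.

In terms of the derivatives $D_\alpha$, equation \eqref{loc} reads
\begin{equation}\label{Dform}
\Box u=a^{\alpha\beta}D_\alpha D_\beta u+a^\alpha D_\alpha u+\zeta f,\qquad a^{\alpha\beta}=a^{\beta\alpha}.
\end{equation}
Each coefficient is a finite sum of products of $\zeta$, a polynomial in $m_j$ and $\pa_im_j$, and at least one component of $Du$.

\section{The truncated problem and its stability}\label{sec4}

We first write the equation as a symmetric system with a positivity property, and then discretize that system in stretched coordinates.

\subsection{A symmetric positive system}

Introduce the stretched variable $\xi\in\R^3$ and the layer time $\ts$ by
\begin{equation}\label{coord}
x=\frac{\sinh|\xi|}{|\xi|}\,\xi,\qquad \ts=t-h(x),\qquad h=m-1-\log m .
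\end{equation}
Then $m=\cosh|\xi|$, $0\le h\le r$ and $0\le h'(r)\le1-1/m$. Let
\[
\kappa=10^{-3}\lambda,\qquad\varphi(r)=\kappa\tanh(\lambda|\xi|),\qquad q=\varphi/r,
\]
and define the vector fields $X=(1,qx)$ and $Y=(32\kappa^2m^{-2},\nabla q)$. The function $q$ is smooth, with $0<q\le2\kappa/m$ and $|\nabla q|\le Cm^{-2}$.

The unknown is $V=(u,p)\in\R\times\R^4$, measured by $|V|^2=|p|^2+m^{-2}u^2$. We denote the dual norm by $|\cdot|_*$. Set
\[
g^{\alpha\beta}=\eta^{\alpha\beta}-\chi(m/T)b^{\alpha\beta}(p),\qquad H=\chi(m/T)\big(F(p)+f\big),
\]
and consider the five equations
\begin{equation}\label{sys}
\begin{cases}
qg^{\alpha\beta}\pa_\alpha p_\beta+Y^\alpha(\pa_\alpha u-p_\alpha)=qH,\\
\big(g^{\alpha\beta}X^\gamma+g^{\alpha\gamma}X^\beta-X^\alpha g^{\beta\gamma}\big)\pa_\alpha p_\beta
+qg^{\alpha\gamma}(\pa_\alpha u-p_\alpha)=X^\gamma H .
\end{cases}
\end{equation}
We abbreviate them as
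\[
\cP(V):=\mathsf A^\alpha(p)\pa_\alpha V+\mathsf B(p)V-H\,(q,X)=0 .
\]
For $\ts\le T$ we have $\zeta=\chi(m/T)$. Thus, if $u$ solves \eqref{loc}, then $V=(u,\pa u)$ solves \eqref{sys} for $\ts\le T$, because $\pa_\alpha p_\beta=\pa_\beta p_\alpha$. The matrices $\mathsf A^\alpha$ are symmetric, and
\[
J^\alpha(V):=\tfrac12V\cdot\mathsf A^\alpha(0)V
=\eta^{\alpha\beta}p_\beta\,(X^\gamma p_\gamma+qu)-\tfrac12X^\alpha\eta^{\beta\gamma}p_\beta p_\gamma+\tfrac12Y^\alpha u^2 .
\]
Let $p_r$ and $p_\perp$ be the radial and tangential parts of $(p_1,p_2,p_3)$. The matrix $\nabla(qx)$ has radial eigenvalue $\varphi'$ and tangential eigenvalue $q$, and $\Delta q=\varphi''/r$. Hence every $C^1$ field $V$, whether or not $p=\pa u$, satisfies
\begin{gather}
V\cdot\big(\mathsf A^\alpha(0)\pa_\alpha V+\mathsf B(0)V\big)=\pa_\alpha J^\alpha(V)+\cK(V),\label{ident}\\
\cK(V)=\tfrac12\varphi'(p_0^2+p_r^2)+\big(q-\tfrac12\varphi'\big)|p_\perp|^2-\frac{\varphi''}{2r}u^2-Y^0up_0 .\nonumber
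\end{gather}

\begin{lemma}\label{pos}
Let $\sigma=1/m+1/T$, $\mathbf n=(1,-\nabla h)$ and $s\ge1/T$. Then
\[
\mathbf n_\alpha J^\alpha(V)\ge8\kappa^2m^{-1}|V|^2,\qquad \cK(V)+2sJ^0(V)\ge\kappa^2\sigma|V|^2 .
\]
\end{lemma}

\begin{proof}
We have $\varphi'=\kappa\lambda m^{-1}\cosh^{-2}(\lambda|\xi|)$ and $\varphi''\le-r\varphi'/m^2$. In particular $q\ge\varphi'$ and $q'\le0$. Let $0\le\theta\le1$ and $p_\pm=p_0\pm p_r$. The contraction of $J$ with $(1,-\theta x/r)$ equals
\begin{multline*}
\tfrac14(1+\theta)(1+\varphi)p_+^2+\tfrac14(1-\theta)(1-\varphi)p_-^2+\tfrac12(1-\theta\varphi)|p_\perp|^2\\
+\tfrac12qu\big[(1+\theta)p_++(1-\theta)p_-\big]+\tfrac12(Y^0-\theta q')u^2 .
\end{multline*}
Use $\frac12|qup_\pm|\le\frac1{16}p_\pm^2+q^2u^2$, $\varphi\le\frac12$ and $8q^2\le Y^0$. The contraction is then at least
\[
\tfrac18(1-\theta)|p|^2+\tfrac14Y^0u^2 .
\]
The choice $\theta=h'$ proves the first inequality. The choice $\theta=0$ gives $J^0\ge\frac18|p|^2+\frac14Y^0u^2$.

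Next, $\cK\ge\frac12\varphi'|V|^2-Y^0|up_0|$. If $m\le3T$, then $\lambda|\xi|\le2$, so $\frac12\varphi'\ge35\kappa^2/m$. In this region $Y^0|up_0|\le16\kappa^2|V|^2/m$ and $\sigma\le4/m$, and the second inequality follows. If $m\ge3T$, then
\[
Y^0|up_0|\le\frac{Y^0u^2}{4T}+TY^0p_0^2\le\frac{J^0}T .
\]
Therefore $\cK+2sJ^0\ge J^0/T\ge8\kappa^2|V|^2/T\ge\kappa^2\sigma|V|^2$.
\end{proof}

\subsection{The truncated problem}

The computational domain is the ball $|\xi|<d$, which corresponds to $\Omega=\{m<\cosh d\}$. Let $\mathbb S_N$ consist of the functions $(d^2-|\xi|^2)\pi(\xi)$, where $\pi$ is a polynomial of degree at most $N$ in each variable. Put $\mathbb V_N=e^{3h/T}(\mathbb S_N)^5$. The truncated problem is to find $V_N=(u_N,p_N)\in C^1([-1,T];\mathbb V_N)$, as a function of $\ts$, such that
\begin{equation}\label{gal}
\int_\Omega e^{-6h/T}\,\widetilde V\cdot\cP(V_N)\,dx=0\quad\forall\,\widetilde V\in\mathbb V_N,\qquad V_N(-1)=0 .
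\end{equation}
The integral is taken at fixed $\ts$. The derivatives in $\cP$ are the physical ones, so the coefficient of $\pa_{\ts}V_N$ is $\mathbf n_\alpha\mathsf A^\alpha(p_N)$. Thus \eqref{gal} is a system of $5(N+1)^3$ ordinary differential equations.

Consider the smallness condition
\begin{equation}\label{small}
m\big(|p|+|\pa p|+|\pa u|\big)\le c_1\kappa^2\quad\text{where }m\le3T .
\end{equation}
If it holds and $c_1$ is small, then Lemma \ref{pos} gives
\begin{equation}\label{mass}
U\cdot\mathbf n_\alpha\mathsf A^\alpha(p)U\ge\kappa^2m^{-1}|U|^2\quad\forall\,U\in\R^5 ,
\end{equation}
so the mass matrix of \eqref{gal} is positive definite.

\begin{theorem}\label{stab}
There is $c_1>0$ with the following property. Let $V_N$ solve \eqref{gal} on $[-1,T']$, where $T'\le T$, and let $V_I\in C^1([-1,T'];\mathbb V_N)$ vanish at $\ts=-1$. If both fields satisfy \eqref{small}, then
\[
\max_{\ts\le T'}\int_\Omega e^{-6h/T}\frac{|V_N-V_I|^2}m\,dx\le C\ell^4\int_{-1}^{T'}\!\!\int_\Omega e^{-6h/T}m\,|\cP(V_I)|_*^2\,dx\,d\ts .
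\]
\end{theorem}

\begin{proof}
Let $U=V_N-V_I$ and $\widehat J^\alpha=\frac12U\cdot\mathsf A^\alpha(p_N)U$. The nonlinear terms vanish for $m\ge3T$, and those in the first equation of \eqref{sys} carry the factor $q\le C/m$. So \eqref{small} gives
\[
U\cdot\big(\cP(V_N)-\cP(V_I)\big)=U\cdot\big(\mathsf A^\alpha(p_N)\pa_\alpha U+\mathsf B(0)U\big)+O(c_1\kappa^2m^{-1}|U|^2).
\]
By \eqref{ident} and the bound on $\pa p_N$, the right-hand side equals $\pa_\alpha\widehat J^\alpha+\cK(U)$ up to an error of the same size. Multiply by $e^{-6t/T}=e^{-6\ts/T}e^{-6h/T}$ and integrate over $\Omega$ at fixed $\ts$. There is no boundary term, since $U=0$ on $\pa\Omega$. The term containing $\cP(V_N)$ vanishes by \eqref{gal}. For small $c_1$, Lemma \ref{pos} with $s=3/T$ yields
\[
\frac d{d\ts}\int_\Omega e^{-6t/T}\mathbf n_\alpha\widehat J^\alpha\,dx+\frac{\kappa^2}2\int_\Omega e^{-6t/T}\frac{|U|^2}m\,dx\le\int_\Omega e^{-6t/T}|U|\,|\cP(V_I)|_*\,dx .
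\]
Apply Young's inequality, integrate in $\ts$ and use \eqref{mass}.
\end{proof}

\section{Gevrey regularity in the layer}\label{sec5}

We now show that the stretching does not spoil the smoothness of the solution. Two linear estimates are proved first.

\subsection{Linear estimates}

Let $G\in C_c^\infty(\R^{1+3})$ be supported in $\{m\le3T\}$, and let $u=\Box^{-1}G$ be the solution of $\Box u=G$ that vanishes in the far past. Integrals are over $\R^{1+3}$ unless a domain is indicated. Write
\[
v_w=D_wu,\qquad e_k=|Du|_k,\qquad\omega_w=e^{-2t/T}\rho_w^2,\qquad\sigma_k=\frac1m+\frac1{(k+1)T},
\]
and, with $w$ running over the words of length $k$,
\[
E_k^2=\int\sigma_ke^{-2t/T}e_k^2,\qquad G_k^2=\int me^{-2t/T}|G|_k^2,\qquad I_k=\sum_w\int\omega_w\,D_0v_w\,D_wG .
\]
The function $u$ is supported in a forward cone and its derivatives grow at most polynomially. So these integrals converge, and the integrations by parts below produce no boundary terms.

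The factor $1/k$ in the next lemma is what makes the smallness condition independent of the order of differentiation.

\begin{lemma}\label{energy}
We have
\begin{equation}\label{E0}
E_0^2+\int\sigma e^{-2t/T}m^{-2}u^2\le C\ell^4G_0^2 .
\end{equation}
There is an absolute constant $C_0$ such that, for $k\ge1$ and $B_k=\sum_{i=1}^k(C_0k)^{i+2}E_{k-i}$,
\begin{equation}\label{Ek}
E_k^2\le C\ell k^{-1}|I_k|+C\ell^2\big(G_{k-1}^2+B_k^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For $V=(u,\pa u)$ the left-hand side of \eqref{ident} is $(X^\alpha\pa_\alpha u+qu)G$. Integrating against $e^{-2t/T}$ and using Lemma \ref{pos} gives \eqref{E0}.

Let $k\ge1$. We call a quantity \emph{admissible} if its modulus is at most
\[
C(E_k+B_k)(kG_{k-1}+B_k),
\]
and we write $\simeq$ for equality up to admissible terms. We shall use the bounds
\[
|D\omega_w|\le Ck\sigma\omega_w,\qquad\sigma\le(k+1)\sigma_k,\qquad|u|_k\le me_{k-1}.
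\]
In particular, $k^2\int\sigma e^{-2t/T}e_{k-1}e_k$ is admissible.

\emph{Step 1: commutation.} If $D_i$ falls on the coefficients of the second order part of \eqref{box}, the result is $2m^{-1}(D_i-m_iZ)D_0$. Hence
\begin{equation}\label{comm}
D_wG=\Box v_w+\frac2m\sum_{l:\,w_l\ne0}(D_{w_l}-m_{w_l}Z)D_0v_{w\setminus l}+r_w ,
\end{equation}
where $w\setminus l$ is $w$ without its $l$th letter. The remainder $r_w$ contains the terms with at least two derivatives on $m^{-2}$ or $m_j$, or at least one on $\Delta m$. By \eqref{leib} and the Cauchy estimates,
\begin{equation}\label{rem}
m\Big(\sum_w\rho_w^2r_w^2\Big)^{1/2}\le\sum_{i=1}^k(C_0k)^{i+1}e_{k-i}
\end{equation}
for a suitable $C_0$. By \eqref{Z}, the middle term of \eqref{comm}, measured in the same way, is at most $Cke_k$.

\emph{Step 2: the energy identity.} Since $\nabla\omega_w=2([w]-\lambda k)\omega_w\nabla m/m$, we have for $v=v_w$
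\[
\int\omega_wD_0v\,\Box v=\int\omega_w\Big[\frac{|\pa v|^2}T+\frac{2(\lambda k-[w])}mD_0v\,(D_0v-Zv)\Big].
\]
Multiply \eqref{comm} by $\omega_wD_0v_w$, integrate and sum over $w$. Both $v_w$ and $\omega_w$ are invariant under permutations of $w$. A sum over positions in the word may therefore be replaced by $k$ times the contribution of the first position. This gives
\begin{equation}\label{Iid}
I_k\simeq\frac1T\sum_w\int\omega_w|\pa v_w|^2+2k\sum_{w'}\int\frac{\omega'}m\,\Phi .
\end{equation}
Here $w'$ has length $k-1$ and $\omega'=m^{-2\lambda}\omega_{w'}$. With $z=v_{w'}$ and $y=D_0z$,
\begin{align*}
\Phi={}&\lambda\big[(D_0y)^2+m^2D_iy\,D_iy\big]-\lambda D_0y\,Zy\\
&-m^2(m_iD_iy)\,Zy+(1-\lambda)m^2D_iy\,ZD_iz .
\end{align*}

\emph{Step 3: the sign of $\Phi$.} Put $\varpi=m\omega'$. Integration by parts in both terms gives
\begin{multline*}
\int\varpi\big(D_iy\,ZD_iz-Zy\,D_iD_iz\big)\\
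=-\int y\Big(\varpi[D_i,Z]+(D_i\varpi)Z-(Z\varpi+\varpi\Delta m)D_i\Big)D_iz .
\end{multline*}
The vector field $[D_i,Z]$ has coefficients $O(1/m)$. After summation over $w'$, the right-hand side is thus at most $Ck\int\sigma e^{-2t/T}e_{k-1}e_k$ in modulus. So in \eqref{Iid} we may replace $D_iy\,ZD_iz$ by $Zy\,D_iD_iz$. By \eqref{box},
\[
D_iD_iz=m^{-2}D_0y+2m_iD_iy+(\Delta m)y-\Box z .
\]
Using \eqref{Z}, we find that this replacement turns $\Phi$ into
\[
\lambda\big[(D_0y)^2+m^2D_iy\,D_iy\big]+(1-2\lambda)m^2(Zy)^2+(1-\lambda)m^2Zy\,\big[(\Delta m)y-\Box z\big].
\]
The second term is nonnegative. The contribution of the third is admissible, because $m|Zy|\le|D_0y|+m(D_iy\,D_iy)^{1/2}$ and $m\Delta m\le3$, while $m\Box z$ is bounded by Step 1 at order $k-1$. We conclude that
\begin{equation}\label{time}
\frac1T\sum_w\int\omega_w|\pa v_w|^2+2\lambda k\sum_w\int\frac{\omega_w}m(D_0v_w)^2\le|I_k|+\text{admissible terms}.
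\end{equation}

\emph{Step 4: spatial derivatives.} One more integration by parts, followed by Step 1, shows that
\begin{align*}
k\sum_w\int\frac{\omega_w}m\big(|\nabla v_w|^2-(\pa_tv_w)^2\big)
&\simeq k\sum_w\int\frac{\omega_w}mv_w\Box v_w\\
&\simeq k\sum_w\int\frac{\omega_w}mv_wD_wG .
\end{align*}
In the last integral move one derivative off $G$. Since $m\sigma\le4$ on the support of $G$, the result is at most $Ck(E_k+kE_{k-1})G_{k-1}$, which is admissible. Together with \eqref{time} this gives
\[
c\lambda kE_k^2\le|I_k|+C(E_k+B_k)(kG_{k-1}+B_k).
\]
Young's inequality now yields \eqref{Ek}.
\end{proof}

Fix a large constant $R_0$, and let $R=R_0\ell$ or $R=2R_0\ell$ in the definition of $\mu_k$. By \eqref{s3}, the term $C\ell^2B_k^2$ in \eqref{Ek} is then at most $\frac14\mu_k^2\max_{i<k}(E_i/\mu_i)^2$. Since $|I_k|\le CE_kG_k$, we obtain for every $K$
\begin{equation}\label{flat}
\max_{k\le K}E_k/\mu_k\le C\ell^2\max_{k\le K}G_k/\mu_k .
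\end{equation}
We also take $R_0$ so large that the seminorms of order $k$ of $\zeta f/\delta$, of the cutoffs below, and of the factors in \eqref{Dform} that do not involve $u$ are at most $C\mu_k$. By \eqref{s1}, multiplication by such functions preserves bounds of the form $A\mu_k$ up to a constant factor.

For a source that does not decay, $G_k$ is of order $T^{1/2}$. The following lemma removes this factor in the maximum norm, at the price of three derivatives.

\begin{lemma}\label{sup}
Suppose that $G$ is supported in $\cQ$ and that $m^2|G|_k\le\cG\mu_k$ for $k\le K+3$. Then
\[
\sup_{\cQ}m|Du|_k\le C\big(\ell(K+1)\big)^C\cG\mu_k\quad\text{for }k\le K .
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\cG=1$. We write $\Pi$ for any quantity bounded by $C(\ell(K+1))^C$. Define
\[
\|v(\tau)\|=\max_{k\le K+2}\mu_k^{-1}\big\|m^{-1/2}|Dv|_k(\tau,\cdot)\big\|_{L^2(m\le4T)},\qquad
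[\![v]\!]^2=\int_{-\infty}^{3T}\|v(\tau)\|^2d\tau .
\]
In view of \eqref{sob}, it suffices to prove that $\|u(\tau)\|\le\Pi$ for $\tau\le3T$.

\emph{Step 1: one time scale.} Let $1\le L\le T$. Let $\Gamma$ be smooth and supported in $\{-2\le\tau\le4T,\ m\le3T\}$, with
\begin{equation}\label{Gam}
m^2|\Gamma|_k\le\Pi\mu_k\quad(k\le K+3),\qquad m^2|LD_0\Gamma|_k\le\Pi\mu_k\quad(k\le K+2).
\end{equation}
We claim that every interval $I\subset(-\infty,3T]$ of length $L$ satisfies
\begin{equation}\label{claim}
\int_I\|D_0\Box^{-1}\Gamma(\tau)\|\,d\tau\le\Pi .
\end{equation}
Let $\psi(s)=\chi(s+2)-\chi(s+3)$. It is supported in $[-1,1]$ and its integer translates sum to one. For $j\in\mathbb Z$ put $\Gamma^j=\psi(\tau/L-j)\Gamma$ and $u^j=\Box^{-1}\Gamma^j$. The scaling field centred at time $jL$ is
\[
S^j=(t-jL)\pa_t+x\cdot\nabla=(\tau-jL)D_0+mZ .
\]
It satisfies $S^ju^j=\Box^{-1}(S^j+2)\Gamma^j$.

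The sources $\Gamma^j$, $LD_0\Gamma^j$ and $(S^j+2)\Gamma^j$ are supported in a $\tau$-interval of length $2L$. Their seminorms of order $k$ are at most $\Pi m^{-2}\mu_k$, for $k\le K+3$ in the first case and for $k\le K+2$ in the other two. Since $\int_{m\le3T}m^{-3}dx\le C\ell$, estimate \eqref{flat} gives
\[
[\![u^j]\!]+[\![mZu^j]\!]+[\![LD_0u^j]\!]+[\![S^ju^j]\!]\le\Pi L^{1/2}.
\]
For the second term we used \eqref{flat} up to order $K+3$, together with \eqref{leib} and $mZ=m^{-1}D_0+x_iD_i$. The commutator of $D_w$ with $(\tau-jL)D_0$ is $D_w$ times the number of zeros in $w$. Therefore
\[
\int_{-\infty}^{3T}\big(L+|\tau-jL|\big)^2\|D_0u^j(\tau)\|^2d\tau\le\Pi L .
\]
It follows that $\int_I\|D_0u^j\|\,d\tau\le\Pi L/(L+\operatorname{dist}(jL,I))$. At most $CT/L$ of the $u^j$ are nonzero, so summation over $j$ costs a factor $C\ell$. This proves \eqref{claim}.

\emph{Step 2: summation over scales.} Let $\cM_Lv(\tau)=L^{-1}\int_{\tau-L}^\tau v$. This operator commutes with $\Box^{-1}$ and with each $D_\alpha$. Choose a power of two $T_1\in[T,2T)$ and write
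\[
u=(u-\cM_1u)+\sum_{L=1,2,4,\dots,T_1/2}(\cM_L-\cM_{2L})u+\cM_{T_1}u .
\]
The first term has norm at most $\int_{\tau-1}^\tau\|D_0u\|\le\Pi$, by \eqref{claim} with $L=1$ and $\Gamma=G$. Next,
\[
(\cM_L-\cM_{2L})u(\tau)=\frac12\int_{\tau-L}^\tau D_0\Box^{-1}\cM_LG .
\]
The function $\Gamma=\cM_LG$ satisfies \eqref{Gam}, because $LD_0\Gamma(\tau)=G(\tau)-G(\tau-L)$. So each of the $O(\ell)$ terms in the sum has norm at most $\Pi$. Finally, $\|\cM_{T_1}u\|\le T^{-1/2}[\![u]\!]\le\Pi$ by \eqref{flat}.
\end{proof}

\subsection{The nonlinear problem}

From now on $R=R_0\ell$. The sequence belonging to $2R$ is then $2^k\mu_k$.

\begin{theorem}\label{reg}
There are $M\ge6$ and $c_0>0$ such that, under the assumption \eqref{ass}, problem \eqref{loc} has a unique smooth solution. For all $k\ge0$,
\begin{equation}\label{regest}
\sup_{\cQ}m|Du|_k\le C\delta\ell^{M/2}2^k\mu_k,\qquad E_k\le C\delta\ell^3T^{1/2}\mu_k .
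\end{equation}
Moreover, the left-hand side of \eqref{E0} is at most $C\delta^2\ell^6T$.
\end{theorem}

\begin{proof}
Suppose first that $u$ is a smooth solution, and put $G=\Box u$. For a large integer $K\ge20$ let
\[
A_k=\sup_{\cQ}m|Du|_k,\qquad\cA=\max_{k\le K-3}\frac{A_k}{2^k\mu_k},\qquad\cE=\max_{k\le K}\frac{E_k}{\mu_k}.
\]
No constant below depends on $K$. In Steps 1--3 we assume that $\cA\le c\ell^{-3}$ with $c$ small.

\emph{Step 1: the bound for $\cE$.} Let $a$ be any of the coefficients in \eqref{Dform}. In each term of Leibniz' rule that is to be bounded in $L^2$, we estimate the factor of lower order in the maximum norm. Induction on the number of factors and \eqref{s1} give
\begin{align*}
\sup m|a|_k&\le C\cA2^k\mu_k&&(k\le K-3),\\
\big\|m^{-1/2}e^{-t/T}|a|_k\big\|_{L^2}&\le C\cE\mu_k&&(k\le K).
\end{align*}
On $\cQ$ we have $|D^2u|_i\le Ce_{i+1}$. The same argument therefore gives
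\begin{equation}\label{Gk}
G_{k-1}\le C(\cA\cE+\delta T^{1/2})\mu_k,\qquad1\le k\le K .
\end{equation}

To estimate $I_k$, write $D_wG=a^{\alpha\beta}D_\alpha D_\beta v_w+r_w'$. By the symmetry of $a^{\alpha\beta}$,
\begin{multline*}
\int\omega_wa^{\alpha\beta}D_0v_w\,D_\alpha D_\beta v_w\\
=\int\Big[\tfrac12D_0(\omega_wa^{\alpha\beta})D_\alpha v_w-D_\alpha(\omega_wa^{\alpha\beta})D_0v_w\Big]D_\beta v_w .
\end{multline*}
Since $|D(\omega_wa)|\le C\cA Rk\,\omega_w/m$, the sum of these integrals is at most $C\cA RkE_k^2$ in modulus. The part of $(\sum_w\rho_w^2|r_w'|^2)^{1/2}$ that comes from the second order term is at most
\[
C\sum_a\sum_{i=1}^k\binom{k+1}i|a|_i\,e_{k+1-i}.
\]
Both factors have order at least one, so \eqref{s2} applies. The first order term and the source are treated as in \eqref{Gk}. Hence
\[
k^{-1}|I_k|\le C(R\cA\cE+\delta T^{1/2})\,\cE\mu_k^2 .
\]
Insert this and \eqref{Gk} into \eqref{E0} and \eqref{Ek}. We get
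\[
\cE^2\le C\ell(\ell\cA\cE+\delta T^{1/2})\cE+C\ell^6(\cA\cE+\delta T^{1/2})^2+\tfrac14\cE^2 .
\]
Since $\ell^3\cA$ is small, it follows that
\begin{equation}\label{Ebound}
\cE\le C\delta\ell^3T^{1/2}.
\end{equation}

\emph{Step 2: $A_k$ for large $k$.} By \eqref{sob} and Sobolev's inequality on unit $\tau$-intervals, $A_k\le C(k+1)^{3/2}(E_k+\dots+E_{k+3})$. With \eqref{Ebound} this gives
\[
\frac{A_k}{2^k\mu_k}\le C(k+3)^{3\nu+2}\,2^{-k}\delta\ell^6T^{1/2}\le\delta\qquad\text{for }K_0\le k\le K-3,
\]
where $K_0=\lceil C\ell\rceil$. We take $K\ge K_0+7$.

\emph{Step 3: $A_k$ for small $k$.} For $k\le K_0+3$, \eqref{Dform} and \eqref{s1} give
\[
m^2|G|_k\le C\big(\delta+\ell(k+1)^\nu\cA^2\big)2^k\mu_k .
\]
Apply Lemma \ref{sup} with $2R$ and $K_0$ in place of $R$ and $K$. Together with Step 2 it shows that
\begin{equation}\label{boot}
\cA\le C_2\ell^{M_0}(\delta+\cA^2)
\end{equation}
for some constants $C_2$ and $M_0\ge3$.

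\emph{Step 4: continuity argument.} Let $\cA_0=c\ell^{-M_0}$, with $c\le1/(2C_2)$ so small that Step 1 applies when $\cA\le\cA_0$. Put $M=2M_0$. If $c_0$ is small, then \eqref{boot} shows that
\[
\cA\le\cA_0\quad\text{implies}\quad\cA\le2C_2\ell^{M_0}\delta\le\cA_0/2 .
\]
This remains true when $f$ is replaced by $\theta f$ with $0\le\theta\le1$. Let $\Theta$ be the set of $\theta$ for which a global smooth solution with $\cA\le\cA_0$ exists. It contains $0$. It is open by the stability of smooth solutions, since the equation is linear for $t\ge6T$ and $\cA$ involves only finitely many derivatives on $\cQ$.

The set $\Theta$ is also closed. Indeed, for $\theta\in\Theta$ the sources $G$ are bounded in $C^{K-4}$ and supported in $\cQ$. So the solutions are precompact in $C^{K-5}_{\rm loc}$. Any limit is a solution of a strictly hyperbolic equation and is smooth by persistence of regularity. It satisfies $\cA\le\cA_0$ by continuous dependence. Hence $1\in\Theta$.

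Since $K$ was arbitrary, \eqref{regest} follows. The last assertion follows from \eqref{E0} and \eqref{Gk}.
\end{proof}

\section{Root-exponential convergence of the method}\label{sec6}

Let $u$ be the solution given by Theorem \ref{reg} and let $V=(u,\pa u)$. We regard $W=e^{-3h/T}V$ as a function of $(\ts,\xi)$ and measure it in the Euclidean norm. It vanishes at $\ts=-1$, where $t=h-1\le r-1$.

\begin{lemma}\label{gev}
For $-1\le\ts\le T$ and $\xi\in\R^3$, the derivatives of $W$ of order $k$ in $(\ts,\xi)$ are bounded by
\[
C\delta T^Ce^{-m/(2T)}(C\ell)^k(k!)^{\nu+1}.
\]
\end{lemma}

\begin{proof}
At such a point $\tau=\ts-1-\log m\le T$. On $(\tau-1,\tau)\times\mathcal B_x$ we thus have $t\le T+5m(x)/4$. Theorem \ref{reg}, \eqref{sob} and Sobolev's inequality in $\tau$ give
\[
|u|_k+|\pa u|_k\le C\delta T^Cm^Ce^{5m/(4T)}(C\ell)^k(k!)^\nu .
\]
We have $h\ge0.9m-C$, and $h$ varies by at most $0.1m$ on a polydisc of radius $cm$. Cauchy's estimates therefore give $|e^{-3h/T}|_k\le C^{k+1}k!\,e^{-2m/T}$. Since $T^{\lambda k}=e^k$, we also have
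\[
m^{C+\lambda k}e^{-m/(4T)}\le C^{k+1}T^Ck!\,.
\]
Hence $m^{[w]}|D_wW|$ obeys the stated bound for all words of length $k$.

Fix a point $\xi_0$ and let $m_0=\cosh|\xi_0|$. By \eqref{coord}, the derivatives of order $k\ge1$ of the map $(\ts,\xi)\mapsto(\tau,x/m_0)$ at $\xi_0$ are bounded by $C^kk!$. The composition rule of Section \ref{sec2} finishes the proof.
\end{proof}

We now tie the radius of the ball and the polynomial degree to one integer parameter $n\ge\ell$:
\begin{equation}\label{par}
\cosh d=nT,\qquad N=n^{\nu+3}.
\end{equation}
We write $O(\epsilon_n)$ for any quantity bounded by $C\delta(nT)^Ce^{-cn}$.

\begin{lemma}\label{app}
There is $W_I\in C^1([-1,T];(\mathbb S_N)^5)$ with $W_I(-1)=0$ such that $W-W_I$ and its first derivatives in $(\ts,\xi)$ are $O(\epsilon_n)$, uniformly for $-1\le\ts\le T$ and $|\xi|\le d$.
\end{lemma}

\begin{proof}
Let $\chi_d(\xi)=\chi(|\xi|-d+4)$. Where $\chi_d\ne1$ we have $m\ge cnT$. By Lemma \ref{gev}, $(1-\chi_d)W$ and its first derivatives are $O(\epsilon_n)$.

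The function $W^\flat=\chi_dW/(d^2-|\xi|^2)$ is supported in $|\xi|\le d-1$. Substitute $\xi_j=d\cos\vartheta_j$. The $\vartheta$-derivatives of order $k$ of $W^\flat$ and $\pa_{\ts}W^\flat$ are then bounded by $C\delta T^C(C\ell d)^k(k!)^{\nu+1}$. Integrating by parts and optimizing in $k$, we find that their Chebyshev coefficients of index $\mathbf j\in\mathbb N_0^3$ on $[-d,d]^3$ are bounded by
\[
C\delta T^C\exp\Big(-c\big(|\mathbf j|/(\ell d)\big)^{1/(\nu+1)}\Big).
\]
Let $\pi$ be the partial Chebyshev sum of $W^\flat$ of degree $N$ in each variable. We have $\ell d\le Cn^2$, so $N/(\ell d)\ge cn^{\nu+1}$. The gradient of the $\mathbf j$th Chebyshev polynomial is at most $C|\mathbf j|^2$. Thus $W^\flat-\pi$ and its first derivatives are $O(\epsilon_n)$, and $W_I=(d^2-|\xi|^2)\pi$ has the required properties.
\end{proof}

Stability and approximation together give the main result.

\begin{theorem}\label{main}
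There are positive constants $M$, $c_0$, $C_1$, $C$ and $c$, depending only on $\nu$, $b$ and $F$, for which the following holds. Let $T\ge e^2$ and assume \eqref{ass}. Then \eqref{prob} has a unique smooth solution $u$. For every integer $n\ge C_1\log T$, the truncated problem \eqref{gal} with the parameters \eqref{par} has a unique solution $(u_N,p_N)$ on $[-1,T]$, and
\begin{equation}\label{err}
\max_{0\le t\le T,\ |x|\le t+1}\big(|u-u_N|+|\pa u-p_N|\big)\le C\delta e^{-cn}=C\delta\exp\big(-cN^{1/(\nu+3)}\big).
\end{equation}
\end{theorem}

\begin{proof}
The assertion on $u$ follows from Theorem \ref{reg} and Section \ref{sec3}. Since $M\ge6$, \eqref{regest} and \eqref{ass} give
\[
m\big(|\pa u|+|\pa^2u|\big)\le C\delta\ell^{M/2+1}\le Cc_0\ell^{-2}\quad\text{on }\cQ .
\]
After decreasing $c_0$, the field $V$ satisfies \eqref{small} with $c_1/8$ in place of $c_1$. For $C_1$ large, each of the finitely many quantities $O(\epsilon_n)$ below is at most $\delta e^{-cn}$ and is as small as we need relative to $\kappa^2$.

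Put $V_I=e^{3h/T}W_I$. By Lemma \ref{app}, it satisfies \eqref{small} with $c_1/4$. We have $\cP(V)=0$, the operator $\cP$ is linear for $m\ge3T$, and $e^{3h/T}\le C$ for $m\le3T$. Consequently
\[
e^{-3h/T}|\cP(V_I)|_*=O(\epsilon_n)\quad\text{in }\Omega .
\]

The source vanishes at $\ts=-1$, so $V_N$ and $\pa_{\ts}V_N$ vanish there. Hence \eqref{gal} has a unique local solution, which satisfies \eqref{small} for a short time. Consider any interval $[-1,T']\subset[-1,T]$ on which $V_N$ exists and satisfies \eqref{small}. Let
\[
U=V_N-V_I,\qquad\widehat U=e^{-3h/T}U\in(\mathbb S_N)^5 .
\]
On $\Omega$, the function $m$ and the Jacobian of $\xi\mapsto x$ lie between $1$ and $(nT)^3$. Theorem \ref{stab} thus gives $\|\widehat U\|_{L^2(|\xi|<d)}=O(\epsilon_n)$.

Markov's inequality on a ball \cite{Wil74} states that $\max|\nabla\pi|\le CN^2\max|\pi|$ for $\pi\in\mathbb S_N$. It implies
\begin{equation}\label{inv}
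\|\pi\|_{W^{1,\infty}(|\xi|<d)}\le CN^5\|\pi\|_{L^2(|\xi|<d)} .
\end{equation}
So $\widehat U$ and $\nabla_\xi\widehat U$ are $O(\epsilon_n)$ uniformly. It follows that
\[
e^{-3h/T}\cP(V_N)=\mathbf n_\alpha\mathsf A^\alpha(p_N)\,\pa_{\ts}\widehat U+O(\epsilon_n).
\]
Take $\widetilde V=\pa_{\ts}U$ in \eqref{gal}. By \eqref{mass} and \eqref{inv}, $\pa_{\ts}\widehat U$ is also $O(\epsilon_n)$ uniformly.

Therefore $V_N$ satisfies \eqref{small} on $[-1,T']$ with $c_1/2$, and it stays in a fixed compact subset of $\mathbb V_N$ on which the mass matrix is positive definite. By continuation, $V_N$ exists on $[-1,T]$ and all these bounds hold there.

Finally, on the cone in \eqref{err} we have $-1\le\ts\le T$, $m\le T+2<nT$ and $e^{3h/T}\le C$. Thus $V-V_N=e^{3h/T}(W-W_I-\widehat U)=O(\epsilon_n)$ on that cone, which proves \eqref{err}.
\end{proof}

\begin{remark}{\rm
The cone in \eqref{err} contains the whole support of $u$ up to time $T$. An error $\varepsilon$ is reached with $n=O(\log(T/\varepsilon))$. The radius of the computational ball and the total number of unknowns are then
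\[
d=\log T+\log\log(T/\varepsilon)+O(1),\qquad5(N+1)^3=O\big(\log^{3\nu+9}(T/\varepsilon)\big).
\]
By comparison, an unstretched grid that contains the solution must cover a number of wavelengths proportional to $T$ in the radial direction. The saving is not offset by large wave speeds. Indeed, $|\pa\xi/\pa x|\le C(1+|\xi|)/m$, so by \eqref{mass} the characteristic speeds of \eqref{sys} in the variables $(\ts,\xi)$ are at most $C\ell^2d$.}
\end{remark}

\section{Conclusions}\label{sec7}

We have constructed a domain truncation method for three-dimensional quasilinear wave equations with small sources that need not decay in time. Its stability comes from the positivity of a symmetric first order system, which the Galerkin method inherits. Its root-exponential convergence comes from Gevrey estimates in the stretched coordinates, whose radius deteriorates only like $1/\log T$. The number of unknowns is polylogarithmic in the final time and the accuracy, as it is for radiation conditions in the linear theory.

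We have not tried to optimize the exponents, and we have not analyzed time stepping or quadrature. The two-dimensional case considered in \cite{Hag26} is not covered, because the positivity in Lemma \ref{pos} uses the dimension. It would also be of interest to reach the full time scale $\exp(c/\delta)$, to include obstacles, and to treat systems with several wave speeds.

\end{document}
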